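# A one-weight proof of the absence of embedded eigenvalues for Pauli operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hundertmark and Kovařík proved that the Pauli operator in $\mathbb R^3$ has no eigenvalues above an explicit threshold determined by the fields at infinity. We give a short proof of their theorem under slightly weaker hypotheses. The commutator with dilations is computed only on test functions, and a lower bound for it is transferred to the operator domain by lower semicontinuity. A single bounded weight then shows that the eigenfunction vanishes. No decay estimate and no separate unique continuation argument are needed.

## 1. Introduction

### 1.1 The theorem

Let $A\in L^2_{\rm loc}(\mathbb R^3;\mathbb R^3)$ be in the Poincaré gauge, $x\cdot A=0$, with $B=\operatorname{curl}A\in L^2_{\rm loc}$. Let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices, and put
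$$
r=|x|,\qquad \widetilde B=B\times x,\qquad \Pi=-i\nabla-A,\qquad S=\sigma\cdot\Pi .
$$
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and inner product, the latter linear in its second argument. Set
$$
\mathcal D=C_c^\infty(\mathbb R^3;\mathbb C^2),\qquad
\mathcal H=\{\varphi\in L^2(\mathbb R^3;\mathbb C^2):\Pi\varphi\in L^2\},\qquad
\|\varphi\|_{\mathcal H}^2=\|\Pi\varphi\|^2+\|\varphi\|^2 .
$$
Let $V=V^{\rm s}+V^\ell$, where $V^{\rm s}$ and $V^\ell$ are locally integrable functions with values in the Hermitian $2\times2$ matrices. The derivative $x\cdot\nabla V^\ell$ is a distribution. The letter $C$ denotes constants that may change from line to line.

**(G) Global bounds.** There are $\alpha_0,\dots,\alpha_3\ge0$ with
$$
\alpha_0<1,\qquad \kappa:=2-\sqrt2\,\alpha_1-\alpha_2-3\alpha_3>0,
$$
such that for all $\varphi\in\mathcal D$ we have $\||B|\varphi\|\le C\|\varphi\|_{\mathcal H}$ and
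$$
\begin{aligned}
|\langle\varphi,V\varphi\rangle|&\le\alpha_0\|\Pi\varphi\|^2+C\|\varphi\|^2,\\
\||\widetilde B|\varphi\|^2+\|rV^{\rm s}\varphi\|^2&\le\tfrac14\alpha_1^2\|\Pi\varphi\|^2+C\|\varphi\|^2,\\
\langle\varphi,(x\cdot\nabla V^\ell)\varphi\rangle&\le\alpha_2\|\Pi\varphi\|^2+C\|\varphi\|^2,\\
|\langle\varphi,V^{\rm s}\varphi\rangle|&\le\alpha_3\|\Pi\varphi\|^2+C\|\varphi\|^2 .
\end{aligned}
$$

**(I) Bounds at infinity.** There are $\beta,\omega_1,\omega_2\ge0$ with the following property. For each $\varepsilon>0$ there is $R$ such that all $\varphi\in\mathcal D$ supported in $\{r\ge R\}$ with $\|\varphi\|_{\mathcal H}=1$ satisfy
$$
\begin{aligned}
\||\widetilde B|\varphi\|^2&\le\beta^2\|\varphi\|^2+\varepsilon,&\qquad
\|rV^{\rm s}\varphi\|^2&\le\omega_1^2\|\varphi\|^2+\varepsilon,\\
\langle\varphi,(x\cdot\nabla V^\ell)\varphi\rangle&\le\omega_2\|\varphi\|^2+\varepsilon,&
\langle\varphi,V\varphi\rangle&\le\varepsilon .
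\end{aligned}
$$

Under (G), the form $\|S\varphi\|^2+\langle\varphi,V\varphi\rangle$ extends from $\mathcal D$ to a closed semibounded form on $\mathcal H$ (see Section 2). The associated self-adjoint operator is the Pauli operator $H=S^2+V$.

**Theorem.** *Under* (G) *and* (I), *the operator $H$ has no eigenvalue in $(\Lambda,\infty)$, where*
$$
\Lambda=\tfrac14\Big(\beta+\omega_1+\sqrt{(\beta+\omega_1)^2+2\omega_2}\,\Big)^2 .
$$

This contains the main theorem of Hundertmark and Kovařík [HK, Theorem 6.5]. We use the arXiv numbering and, as they do, put the base point of the gauge at the origin. Their Assumptions 3.1 and 3.3 provide the setting above (see Remark 1). Their Assumptions 3.4, 3.5 and 3.10 give (G), with the stronger condition $\alpha_1+\alpha_2+3\alpha_3<1$ in place of $\kappa>0$. Their Assumptions 3.7 and 3.9 give (I), with the same $\beta,\omega_1,\omega_2$.

### 1.2 Previous work

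Without a magnetic field, the thresholds $\omega_1^2$ and $\omega_2/2$ go back to the work of Kato [K1], Agmon [Ag] and Simon [Si]. Avramska-Lukarska, Hundertmark and Kovařík [AHK] obtained the threshold $\Lambda$ for scalar magnetic Schrödinger operators under quadratic form hypotheses. The Pauli case, with an example showing sharpness, is due to [HK]. Cossetti, Fanelli and Krejčiřík [CFK] exclude all eigenvalues, but under global smallness conditions. To my knowledge, the proof in [HK] is the only previous proof of their theorem.

Both [AHK] and [HK] follow the two-stage method of Froese, Herbst and M. and T. Hoffmann-Ostenhof [FH, FHHH]. The first stage proves super-exponential decay by contradiction, through the analysis of a sequence of normalized weighted eigenfunctions escaping to infinity. The second stage uses another family of weights to rule out such decay. The same two stages appear in recent commutator proofs for related operators, such as [IT].

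To justify its commutator identities for singular fields, [HK] also imports several results from [AHK]: dilation invariance of $\mathcal H$, differentiability of the dilated vector potential, and two lemmas on the virial of a potential as a form on $\mathcal H$.

### 1.3 What is new

The contribution is the proof, which rests on two simplifications.

1. **A virial inequality replaces the virial identities** (Lemma 2). A lower bound for the commutator on test functions implies by itself that outward dilations preserve $\mathcal H$. Semiboundedness of the energy then gives the one inequality we need. This removes all the results imported from [AHK].

2. **One bounded weight replaces both stages** (Lemma 3). The weight is $e^F$ with $F'(r)=\mu\,\eta(\varepsilon\log r)$, where $\eta$ is a bump function. The numbers $\mu$ and $\varepsilon$ are fixed and do not depend on the eigenfunction $\psi$. We obtain $\int G\,e^{2F}|\psi|^2\le0$ with $G>0$.

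The other ingredients are classical. Dilation difference quotients in the virial theorem go back to Weidmann [W], and positive commutator estimates of the type in Lemma 1 to Mourre [M]. We use the IMS localization formula. The use of the Poincaré gauge and formula (4) below come from [AHK, HK]. The last integration by parts is a form of the weighted identity of [FH]. Carleman weights that are constant near infinity were used by Datchev [D] for semiclassical resolvent bounds. All the formulas we need from these sources are derived below.

## 2. Preliminaries

We use three textbook facts.

* For $A\in L^2_{\rm loc}$, the space $\mathcal D$ is dense in $\mathcal H$ [LL, Theorem 7.22].
* A closed semibounded quadratic form, set equal to $+\infty$ off its domain, is lower semicontinuous on $L^2$ [K2, §VI.1].
* The dilations $(T_t\varphi)(x)=e^{-3t/2}\varphi(e^{-t}x)$ form a strongly continuous unitary group, $T_t=e^{-tX}$. Here $X=x\cdot\nabla+\frac32$ is skew-adjoint on $\{\varphi\in L^2:X\varphi\in L^2\}$, with derivatives taken in the sense of distributions.

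**The form.** The relation $(\sigma\cdot a)(\sigma\cdot b)=a\cdot b+i\sigma\cdot(a\times b)$ and an integration by parts give the usual formula
$$
\|S\varphi\|^2=\|\Pi\varphi\|^2-\langle\varphi,\sigma\cdot B\,\varphi\rangle,\qquad\varphi\in\mathcal D. \tag{1}
$$
By (G), the last term is at most $C\|\varphi\|\|\varphi\|_{\mathcal H}$ in absolute value. Hence $\|S\varphi\|^2+\|\varphi\|^2$ is comparable to $\|\varphi\|_{\mathcal H}^2$.

Fix $E>\Lambda$ from now on, and let
$$
q(\phi,\varphi)=\langle S\phi,S\varphi\rangle+\langle\phi,(V-E)\varphi\rangle,\qquad q(\varphi)=q(\varphi,\varphi).
$$
Since $\alpha_0<1$, the quantity $q(\varphi)+C\|\varphi\|^2$ is also comparable to $\|\varphi\|^2_{\mathcal H}$ for large $C$. So $q$ extends to a closed semibounded form on $\mathcal H$, the form of $H-E$. We set $q=+\infty$ on $L^2\setminus\mathcal H$.

**Radial derivatives.** If $\varphi\in\mathcal H$, then $\nabla\varphi=i\Pi\varphi+iA\varphi\in L^1_{\rm loc}$. The gauge condition gives $x\cdot\nabla\varphi=ix\cdot\Pi\varphi$, so
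$$
|\partial_r\varphi|\le|\Pi\varphi|\quad\text{a.e.}
$$
In particular, compactly supported elements of $\mathcal H$ lie in the domain of $X$.

Put $Y=\partial_r+1/r$, so that $X=rY+\frac12$. For $\varphi\in\mathcal D$ we have $2\operatorname{Re}(\overline\varphi\cdot Y\varphi)=r^{-2}\partial_r(r^2|\varphi|^2)$. Integration in polar coordinates therefore gives
$$
\int\frac{|\varphi|^2}{r}=-\operatorname{Re}\langle\varphi,\partial_r\varphi\rangle\le\|\varphi\|\,\|\Pi\varphi\| \tag{2}
$$
and, for every real $a=a(r)\in C_c^\infty(0,\infty)$,
$$
2\operatorname{Re}\langle a\varphi,Y\varphi\rangle=-\int a'|\varphi|^2 . \tag{3}
$$
By density, both extend to $\varphi\in\mathcal H$. Here and below, integrals without limits are over $\mathbb R^3$.

## 3. The commutator on test functions

For $\varphi\in\mathcal D$ define $M(\varphi)=2\operatorname{Re}q(\varphi,X\varphi)$.

Differentiating $x\cdot A=0$ gives $A+(x\cdot\nabla)A=\widetilde B$. Hence, in the sense of distributions,
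$$
SX\varphi=XS\varphi+S\varphi+\sigma\cdot\widetilde B\,\varphi .
$$
This shows that $XS\varphi\in L^2$, so $\operatorname{Re}\langle S\varphi,XS\varphi\rangle=0$. Also $\operatorname{Re}\langle\varphi,X\varphi\rangle=0$, and $2\operatorname{Re}\langle V\varphi,X\varphi\rangle=-\langle\varphi,(x\cdot\nabla V)\varphi\rangle$ by the definition of the distributional derivative. Thus
$$
M(\varphi)=2\|S\varphi\|^2+2\operatorname{Re}\langle S\varphi,\sigma\cdot\widetilde B\,\varphi\rangle-\langle\varphi,(x\cdot\nabla V)\varphi\rangle . \tag{4}
$$

**Lemma 1.** *There are constants $\theta_0,\theta_1,\delta,K,R>0$ such that, for $\varphi\in\mathcal D$,*
$$
M(\varphi)\ge\theta_0\,q(\varphi)+\int\Big(\frac1r-K\Big)|\varphi|^2, \tag{5}
$$
$$
M(\varphi)\ge\theta_1\,q(\varphi)+\delta\|\varphi\|^2\qquad\text{if }\operatorname{supp}\varphi\subset\{r\ge R\}. \tag{6}
$$

*Proof.* Write $s=\|S\varphi\|$, $p=\|\Pi\varphi\|$ and $n=\|\varphi\|$. The contribution of $V^{\rm s}$ to (4) is
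$$
2\operatorname{Re}\langle V^{\rm s}\varphi,X\varphi\rangle=2\operatorname{Re}\langle rV^{\rm s}\varphi,\partial_r\varphi\rangle+3\langle\varphi,V^{\rm s}\varphi\rangle .
$$
By the Cauchy–Schwarz inequality,
$$
M(\varphi)\ge2s^2-2s\||\widetilde B|\varphi\|-2\|\partial_r\varphi\|\,\|rV^{\rm s}\varphi\|-3|\langle\varphi,V^{\rm s}\varphi\rangle|-\langle\varphi,(x\cdot\nabla V^\ell)\varphi\rangle . \tag{7}
$$

*Proof of* (5). By (1), $|s^2-p^2|\le Cn(p+n)$, and so $s\le p+Cn$. We also have $\|\partial_r\varphi\|\le p$, and (G) gives
$$
\||\widetilde B|\varphi\|+\|rV^{\rm s}\varphi\|\le\alpha_1p/\sqrt2+Cn .
$$
Therefore (7), (G) and (2) yield
$$
M(\varphi)-\int\frac{|\varphi|^2}r\ \ge\ \kappa p^2-Cn(p+n)\ \ge\ \frac\kappa2p^2-Cn^2 .
$$
Since $q(\varphi)\le C(p^2+n^2)$, this proves (5) for small $\theta_0$ and large $K$.

*Proof of* (6). Let $\varphi$ be supported in $\{r\ge R\}$, and normalize $\|\varphi\|_{\mathcal H}=1$. Below, $o(1)$ denotes quantities that tend to $0$ as $R\to\infty$, uniformly in $\varphi$.

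We first bound $\|\partial_r\varphi\|$ by $s$. This needs an argument because the radial component of $B$ is not assumed small at infinity. The matrix $\tau=\sigma\cdot x/r$ is Hermitian and unitary, and $|\nabla\tau|\le C/r$. So $\|\Pi(\tau\varphi)\|=p+o(1)$. The Pauli relations give
$$
\tau(\sigma\cdot B)\tau-\sigma\cdot B=\frac{2i}r\,\tau\,(\sigma\cdot\widetilde B),
\qquad
\tau S\varphi+S(\tau\varphi)=-2i\Big(\partial_r\varphi+\frac\varphi r\Big).
$$
The first identity, (1) and (G) show that $\|S(\tau\varphi)\|=s+o(1)$. The second then gives
$$
\|\partial_r\varphi\|\le s+o(1).
$$

Moreover, $|\langle\varphi,V^{\rm s}\varphi\rangle|\le R^{-1}n\|rV^{\rm s}\varphi\|=o(1)$. With $b=\beta+\omega_1$, it follows from (7) and (I) that
$$
M(\varphi)\ge2s^2-2bsn-\omega_2n^2-o(1),\qquad q(\varphi)\le s^2-En^2+o(1).
$$
Put
$$
k=\sqrt E,\qquad c=k-\frac{\omega_2}{2k},\qquad\theta_1=1+\frac{\omega_2}{2E}.
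$$
The number $\sqrt\Lambda$ is the largest root of $2z^2-2bz-\omega_2$, so $E>\Lambda$ gives $c>b$. Using $2sn\le s^2/k+kn^2$, we obtain
$$
M(\varphi)-\theta_1q(\varphi)\ \ge\ c\Big(\frac{s^2}k+kn^2\Big)-2bsn-o(1)\ \ge\ (c-b)\Big(\frac{s^2}k+kn^2\Big)-o(1).
$$
Recall that $s^2+n^2$ is comparable to $\|\varphi\|_{\mathcal H}^2=1$. For large $R$ the right side is therefore at least a constant $\delta>0$. As $n\le1$, this proves (6). ∎

We now combine the two bounds. Choose smooth real radial functions $\chi_0,\chi_1$ with $\chi_0^2+\chi_1^2=1$, such that $\chi_0=1$ for $r\le R$ and $\chi_1=1$ for $r\ge2R$. Let $J=(\chi_0')^2+(\chi_1')^2$. Since $\chi_0\chi_0'+\chi_1\chi_1'=0$, the product rule in (4) gives the IMS formula
$$
M(\varphi)=M(\chi_0\varphi)+M(\chi_1\varphi)-2\int J|\varphi|^2 .
$$
By Lemma 1, for all $\varphi\in\mathcal D$,
$$
M(\varphi)\ \ge\ L(\varphi):=\theta_0\,q(\chi_0\varphi)+\theta_1\,q(\chi_1\varphi)+\int W|\varphi|^2, \tag{8}
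$$
where $W=(1/r-K)\chi_0^2+\delta\chi_1^2-2J$. All we need to know about $W$ is that
$$
W\in C(0,\infty),\qquad W=\frac1r-K\ \text{ for small }r,\qquad W=\delta\ \text{ for large }r. \tag{9}
$$

The formula in (8) defines $L$ on all of $L^2$, with values in $(-\infty,\infty]$. It satisfies $L(\varphi)\ge-C\|\varphi\|^2$. It is lower semicontinuous on $L^2$, because $q$ is and because Fatou's lemma applies to the last term.

## 4. A virial inequality

**Lemma 2.** *If $\varphi$ lies in the operator domain of $H$ and has compact support, then*
$$
L(\varphi)\le2\operatorname{Re}\langle(H-E)\varphi,X\varphi\rangle .
$$

*Proof.* For $\phi\in\mathcal D$, the curve $t\mapsto T_t\phi$ is smooth in $\mathcal D$, hence in $\mathcal H$. By (8),
$$
\frac d{dt}q(T_t\phi)=-M(T_t\phi)\le-L(T_t\phi).
$$
So for $t>0$,
$$
q(T_t\phi)+\int_0^tL(T_u\phi)\,du\le q(\phi). \tag{10}
$$
As a function of $\phi$, the left side is lower semicontinuous on $L^2$, by Fatou's lemma. The right side is continuous on $\mathcal H$. By density, (10) holds for every $\phi\in\mathcal H$.

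Take $\phi=\varphi$. Then (10) shows that $q(T_t\varphi)<\infty$, so $d_t:=\varphi-T_t\varphi$ belongs to $\mathcal H$. Expanding $q(T_t\varphi)=q(\varphi-d_t)$ in (10), and using that $q$ is semibounded, we get
$$
\int_0^tL(T_u\varphi)\,du\ \le\ 2\operatorname{Re}q(\varphi,d_t)-q(d_t)\ \le\ 2\operatorname{Re}\langle(H-E)\varphi,d_t\rangle+C\|d_t\|^2 .
$$
Divide by $t$ and let $t\downarrow0$. Since $d_t/t\to X\varphi$ in $L^2$, the right side tends to $2\operatorname{Re}\langle(H-E)\varphi,X\varphi\rangle$. By lower semicontinuity, the lower limit of the left side is at least $L(\varphi)$. ∎

## 5. The weight, and the proof of the theorem

Let $\theta=\min(\theta_0,\theta_1)$. Fix $\eta\in C_c^\infty(\mathbb R)$ with $\eta\ge0$ and $\eta=1$ on $[-1,1]$.

**Lemma 3.** *There is a nonnegative $f\in C_c^\infty(0,\infty)$ such that*
$$
G:=W+\theta f^2+2rff'-(rf')'>0\qquad\text{on }(0,\infty).
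$$

*Proof.* By (9), there are $\gamma>0$ and a compact interval $I\subset(0,\infty)$ such that $W\ge\gamma(1+1/r)$ outside $I$. Choose $\mu>0$ with $W+\theta\mu^2\ge\gamma(1+1/r)$ on $I$, and put
$$
f(r)=\mu\,\eta(\varepsilon\log r).
$$
For small $\varepsilon>0$ we have $f=\mu$ on $I$, so $W+\theta f^2\ge\gamma(1+1/r)$ everywhere. On the other hand,
$$
|2rff'|\le2\varepsilon\mu^2\|\eta\eta'\|_\infty,\qquad|(rf')'|\le\varepsilon^2\mu\|\eta''\|_\infty/r .
$$
Hence $G>0$ if $\varepsilon$ is small enough. ∎

*Proof of the theorem.* Suppose that $H\psi=E\psi$. Let $w$ be a real, smooth, compactly supported radial function that is constant near the origin. For $\phi,\varphi\in\mathcal D$, the polarized form of (1) and the gauge condition give
$$
q(\phi,w\varphi)-q(w\phi,\varphi)
=\langle\phi,\,-2i\nabla w\cdot\Pi\varphi-(\Delta w)\varphi\rangle
=\langle\phi,\,-2w'Y\varphi-w''\varphi\rangle ,
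$$
because the terms containing $V$, $B$ and $E$ cancel. By density this holds for $\phi,\varphi\in\mathcal H$. Take $\varphi=\psi$, for which $q(w\phi,\psi)=0$. We find that $w\psi$ lies in the operator domain of $H$ and that
$$
(H-E)(w\psi)=-2w'Y\psi-w''\psi . \tag{11}
$$

Pairing (11) with $w\psi$ and using (3) with $a=ww'$ gives $q(w\psi)=\int(w')^2|\psi|^2$. The same holds with $\chi_jw$ in place of $w$. Since $\sum_j((\chi_jw)')^2=(w')^2+Jw^2\ge(w')^2$, it follows that
$$
L(w\psi)\ge\int\big(\theta(w')^2+Ww^2\big)|\psi|^2 .
$$
Lemma 2 and (11) now yield
$$
\int\Big\{\big(\theta(w')^2+Ww^2\big)|\psi|^2+2\operatorname{Re}\Big[\overline{(2w'Y\psi+w''\psi)}\cdot X(w\psi)\Big]\Big\}\le0 . \tag{12}
$$

Take $f$ from Lemma 3 and set $F(r)=\int_0^rf(u)\,du$. The function $e^F$ is constant near the origin and near infinity. Inequality (12) also holds for $w=e^F$. To see this, apply it to $w_N=e^F\eta(r/N)$ with $N\ge1$, and note that
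$$
|w_N|+r|w_N'|+r^2|w_N''|\le C\qquad\text{uniformly in }N.
$$
On $\{r\ge1\}$ the integrand is therefore dominated by $C(|\psi|^2+|\Pi\psi|^2)$. On $\{r<1\}$ it is independent of $N$, and integrable by (2). So dominated convergence applies as $N\to\infty$.

Now let $w=e^F$ and $\varphi=e^F\psi\in\mathcal H$. Then
$$
2w'Y\psi+w''\psi=2fY\varphi+(f'-f^2)\varphi,\qquad X(w\psi)=rY\varphi+\tfrac12\varphi .
$$
With $a=f+r(f'-f^2)$, the second term in (12) thus integrates to
$$
4\int rf|Y\varphi|^2+2\operatorname{Re}\langle a\varphi,Y\varphi\rangle+\int(f'-f^2)|\varphi|^2 .
$$
Apply (3), and note that $-a'+f'-f^2=2rff'-(rf')'$. Inequality (12) becomes
$$
\int G\,|\varphi|^2+4\int rf\,|Y\varphi|^2\le0 .
$$
Since $G>0$ and $f\ge0$, we conclude that $\varphi=0$, and hence $\psi=0$. ∎

## 6. Remarks

**1. The gauge in [HK].** There the operator is defined from a divergence-free field $B$ through $A(x)=\int_0^1\widetilde B(tx)\,dt$, so that $x\cdot A=0$. For completeness we check that this fits Section 1.1. For $|e|=1$ and $r\le\rho$, the Cauchy–Schwarz inequality gives
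$$
|rA(re)|^2\le\Big(\int_0^\rho|\widetilde B(te)|\,dt\Big)^2\le\frac1{\log2}\int_0^\rho t\log^2(2\rho/t)\,|\widetilde B(te)|^2\,dt .
$$
By [HK, Assumption 3.3], the right side is integrable over the unit sphere. So $A\in L^2_{\rm loc}$ and $\mathcal D\subset\mathcal H$. Their form bound on $|B|^2$ then gives $B\in L^2_{\rm loc}$. The identity $\operatorname{curl}A=B$ is Poincaré's lemma. It extends from smooth fields to $L^2_{\rm loc}$ fields by mollification, since the first inequality above and $|\widetilde B|\le r|B|$ give $\|A\|_{L^2(r<\rho)}\le\rho\|B\|_{L^2(r<\rho)}$.

**2. Dirac operators.** The result [HK, Theorem 8.1] follows by squaring, as it does there. Assume (G) and (I) with $V^{\rm s}=V^\ell=0$. Let $(\psi_1,\psi_2)\in\mathcal H\oplus\mathcal H$ be an eigenvector of
$$
\begin{pmatrix}m&S\\S&-m\end{pmatrix}
$$
with eigenvalue $\lambda$. Then $S\psi_1=(\lambda+m)\psi_2$ and $S\psi_2=(\lambda-m)\psi_1$, so $H\psi_j=(\lambda^2-m^2)\psi_j$ for $j=1,2$. The theorem gives $\lambda^2\le m^2+\beta^2$.
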